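\documentclass[11pt]{article}
\usepackage{amsmath,slashed}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\msbar}{$\overline{\mathrm{MS}}$}

\title{Single-top production in the $s$-channel at threshold:\\
color exchange at NNLO and corrections at N$^3$LO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the total partonic cross section of $s$-channel single-top production
in the limit $\beta=(1-m_t^2/s)^{1/2}\to0$. At NNLO we determine the
coefficients of $\log^4\beta$, $\log^3\beta$ and $\log^2\beta$ in full color.
They include the exchange of gluons between the light and the heavy quark line,
which the existing NNLO calculation omits. This exchange already contributes to
the leading logarithm, through terms that soft-gluon resummation does not
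generate. For the remaining, factorizable part we resum the threshold
logarithms and give all of them, together with the constant, through N$^3$LO.
\end{abstract}

\section{Introduction}

In the $s$-channel, a single top-quark is produced by the annihilation
$u\bar d\to W^*\to t\bar b$. The $W$ boson carries no color, so the QCD
corrections at next-to-leading order (NLO)~\cite{SW} act separately on the light
and on the heavy quark line. Color exchange between the two lines starts at
next-to-next-to-leading order (NNLO).

Soft-gluon corrections to this process were resummed in~\cite{Kid,Zhu}. Alekhin,
Moch and Thier~\cite{AMT} integrated the expansion of~\cite{Kid} over phase space
and obtained an approximate NNLO formula in powers of $\log\beta$, which they
used to extract the top-quark mass. The NNLO corrections to the heavy line are
known from current correlators~\cite{CS,CM}, and Liu and Gao~\cite{LG} computed
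the fully differential NNLO cross section without color exchange. The most
advanced prediction~\cite{Kid25} adds approximate third-order (N$^3$LO)
soft-gluon terms to that result, with the lowest two powers of the logarithm
known only in part. Color exchange has been computed for the
$t$-channel~\cite{BH}. For the $s$-channel we know of no treatment beyond the
soft anomalous dimension matrix.

In this paper, we calculate the three highest threshold logarithms of the color
exchange at NNLO, with exact dependence on $m_W/m_t$. We also combine known
three-loop ingredients into the threshold limit of the factorizable cross section
at N$^3$LO. Our results correct the formula of~\cite{AMT}, already in its leading
logarithm.

At threshold the $\bar b$ quark is itself soft, and gluon exchange with the
incoming quarks introduces a hard-collinear scale. The same mechanism is known
from QED corrections to leptonic $B$ decays~\cite{Bdec}, and soft quarks are a
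known source of non-Sudakov double logarithms~\cite{softq}. We use the expansion
by regions~\cite{BS} and the idea of fixing logarithms through the cancellation
of poles between regions~\cite{cons}.

\section{Calculation}

We write the cross section of the $u\bar d$ channel as
\begin{equation}
\sigma=\sigma^{(0)}\,(1+R_1+R_2+R_3+\dots),\qquad
\sigma^{(0)}=\frac{\pi\alpha^2V_{tb}^2V_{ud}^2\,\beta^4\,(m_t^2+2s)}
{24\sin^4\theta_W\,(s-m_W^2)^2},
\end{equation}
where $R_n$ is of order $a_s^n$ and $a_s=\alpha_s(m_t)/\pi$. The top-quark is
stable and $m_t$ is its pole mass. There are $n_f=5$ massless flavors, and
$\mu_R=\mu_F=m_t$ unless stated otherwise. We set $\delta=\beta^2$ and
$L=\log\delta$, and we drop terms in $R_n$ that vanish as $\delta\to0$.
We split $R_n=R_n^{\rm f}+R_n^{\rm nf}$, where the non-factorizable part
$R_n^{\rm nf}$ contains all diagrams with gluons between the two quark lines.

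The factorizable part is a convolution,
\begin{equation}
\label{eq:conv}
\sigma^{\rm f}(s)=\int_{m_t^2/s}^1dz\,\Delta(z)\,\sigma^{(0)}(zs)\,H(zs).
\end{equation}
Here $\Delta=\delta(1-z)+\dots$ is the Drell--Yan coefficient function, and $H$ is
the transverse spectral function of the heavy-light current divided by its
lowest-order value. Longitudinal terms drop out because the light current is
conserved. We omit closed top-quark loops on the light line. At threshold they
only give a factor $1+\mathcal O(a_s^2)$ that is independent of $\beta$.

We first evaluate Eq.~(\ref{eq:conv}) at NLO, where it is exact. The inputs
are~\cite{DY,CM}
\[
\Delta^{(1)}=a_sC_F\Big\{4\Big[\frac{\log(1-z)}{1-z}\Big]_+
+(2\zeta_2-4)\,\delta(1-z)\Big\},\qquad
H^{(1)}=a_sC_F\Big(\frac94+2\zeta_2-\frac32L\Big).
\]
Since $\sigma^{(0)}(zs)\propto[\delta-(1-z)]^2$, the plus distribution integrates
to $L^2/2-3L/2+7/4$. With the factorization scale restored,
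\begin{equation}
\label{eq:R1}
R_1=a_sC_F\Big[8\log^2\beta-15\log\beta+\frac{21}4+\frac{2\pi^2}3
-\Big(4\log\beta-\frac32\Big)\log\frac{\mu_F^2}{m_t^2}\Big].
\end{equation}
The scale term agrees with~\cite{AMT}. The first two coefficients found there are
$14$ and $-37/2$, so that formula is not the threshold limit of the cross section.

At higher orders we take the Laplace transform $\int d\delta\,e^{-N\delta}$, which
turns Eq.~(\ref{eq:conv}) into a product. The heavy line then gives the
Euclidean correlator of heavy-quark effective theory (HQET) at time $2N/m_t$,
multiplied by the square of the matching coefficient $C$ of the spatial vector
current. Let $\cL=\log(Ne^{\gamma_E})$ and
$a_s(\tau)=\alpha_s(m_te^{-\tau/2})/\pi$. Solving the renormalization group
equations of both factors, the transform is that of $\sigma^{(0)}$ times $e^{E}$
with
\begin{equation}
\label{eq:E}
E=g(a_s)+2\log C(a_s)+c\big(a_s(2\cL)\big)
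+\int_0^{2\cL}\!d\tau\,\big[(2\cL-\tau)A+B-\gamma\big]\big(a_s(\tau)\big).
\end{equation}
This holds to all orders. For QCD with $n_f=5$ the published ingredients are
\begin{align*}
A&=\tfrac43a_s+2.30272\,a_s^2+3.73763\,a_s^3,&
\gamma&=-a_s-2.34884\,a_s^2-4.49558\,a_s^3,\\
B&=-2.66131\,a_s^2-9.65170\,a_s^3,&
C&=1-\tfrac43a_s-7.54722\,a_s^2-72.56\,a_s^3,\\
g&=3.43965\,a_s+19.1941\,a_s^2+68.420\,a_s^3,&
c&=7.05316\,a_s-14.24204\,a_s^2+\tfrac1{64}\hat c_3\,a_s^3 .
\end{align*}
The cusp anomalous dimension $A$ and the functions $B$ and $g$ parametrize the
transform of the soft-virtual Drell--Yan coefficient~\cite{DY,Ahmed}, without the
flavor-singlet term, which is absent for a $W$ boson. The coefficient $C$ is taken
from~\cite{Bek}, and $\gamma$ is the anomalous dimension of the HQET
current~\cite{CG}. The function $c$ is the logarithm of the normalized correlator
at its natural scale~\cite{Grozin}. Its four-loop constant $\hat c_3$ is the
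quantity $c_3^{(1)}$ in Eq.~(18) of that paper, at $n_f=5$.

Expansion of Eq.~(\ref{eq:E}) gives
\begin{align}
E={}&a_s\big(\tfrac83\cL^2+2\cL+7.82614\big)
+a_s^2\big(3.40741\cL^3+8.43878\cL^2+26.4122\cL-11.9202\big)\nonumber\\
&+a_s^3\big(6.53086\cL^4+25.8621\cL^3+113.555\cL^2-85.411\cL-98.4
+\tfrac1{64}\hat c_3\big).
\end{align}
The transform of $\delta^{2+\eta}$ is $\Gamma(3+\eta)/N^{3+\eta}$. As in~\cite{BN},
the expansion of $e^E$ is therefore inverted by
\begin{equation}
\label{eq:inv}
\cL^k\;\to\;(-\partial_\eta)^k\,
\frac{2\,e^{-\gamma_E\eta}\,\delta^{\eta}}{\Gamma(3+\eta)}\bigg|_{\eta=0}.
\end{equation}
This reproduces Eq.~(\ref{eq:R1}). Applied to the heavy line alone, it also
reproduces the constant $50.089\,a_s^2$ in the spectral function of~\cite{CM}.
For the cross section we find
\begin{align}
R_2^{\rm f}=a_s^2\Big[&32C_F^2\log^4\beta
-C_F\Big(120C_F+\frac83\beta_0\Big)\log^3\beta\nonumber\\
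&+C_F\Big(\frac{389}2C_F+\frac{15}2\beta_0+4K\Big)\log^2\beta
-410.33\log\beta+149.50\Big],\label{eq:R2f}\\
R_3^{\rm f}=a_s^3\Big[&202.27\log^6\beta-1428.5\log^5\beta+4454.9\log^4\beta
-7909.6\log^3\beta\nonumber\\
&+8331.8\log^2\beta-4569.3\log\beta+744.1+\tfrac1{64}\hat c_3\Big],
\label{eq:R3f}
\end{align}
with $\beta_0=(11C_A-2n_f)/3$ and $K=(67/18-\zeta_2)C_A-5n_f/9$.
For $\mu_F\ne m_t$ one adds
$2\int_{\mu_F^2}^{m_t^2}(B_\delta-A\cL)\,d\mu^2/\mu^2$ to $E$, where $B_\delta$
multiplies $\delta(1-z)$ in the quark splitting function. The dependence on
$\mu_R$ follows from the running of $a_s$.

The color exchange is calculated in the next section. With
$\rho=1-m_W^2/m_t^2$ and $w=\log[\rho/(1-\rho)]$, the result is
\begin{equation}
\label{eq:main}
\boxed{\;R_2^{\rm nf}=a_s^2\,\frac{C_F}{N_c}
\Big[\log^4\beta-\big(2+\rho+(2-\rho^2)w\big)\log^3\beta
+\frac{n_2}8\log^2\beta+\mathcal O(\log\beta)\Big]\;}
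\end{equation}
where
\begin{align}
n_2={}&8+10\rho+4\rho^2+(24+8\rho-22\rho^2-8\rho^3)\,w
+(4\rho^4+2\rho^2-4)\,w^2\nonumber\\
&+(24\rho^4+60\rho^2-176)\,\zeta_2+(12\rho^2-32)\,\re\Li(1/\rho).
\label{eq:n2}
\end{align}
The leading NNLO coefficient in full color is thus $32C_F^2+C_F/N_c$, in place of
$98C_F^2$ in~\cite{AMT}. For $m_t=172.5$~GeV and $m_W=80.385$~GeV, the three
coefficients of $R_2^{\rm nf}/a_s^2$ are $0.444$, $-2.027$ and $-13.12$, and
\begin{equation}
R_2=a_s^2\big[57.33\log^4\beta-242.62\log^3\beta+427.75\log^2\beta
+\mathcal O(\log\beta)\big].
\end{equation}

\section{Color Exchange}

\subsection{Structure of the amplitude}

A quark line with a single gluon attached gives ${\rm Tr}\,T^a=0$. At NNLO the
squared amplitude must therefore contain two gluons that each connect the two
lines. In any order of attachment, the relative color factor is
\[
\frac{1}{N_c^2}\,{\rm Tr}(T^aT^b)\,{\rm Tr}(T^aT^b)=\frac{C_F}{2N_c}.
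\]
As in the $t$-channel~\cite{BH}, $R_2^{\rm nf}$ is this factor times the
second-order term of an abelian theory in which gluons propagate only from one
line to the other. This term needs no renormalization or mass factorization.

We begin with the amplitude for $u(p_1)\bar d(p_2)\to t(p_t)\bar b(q)$ in
$d=4-2\ep$ dimensions. Let $t=(p_1-q)^2$, $u=(p_2-q)^2$, and
\begin{equation}
\ell_1=\log\frac{-t}{s}+i\pi,\qquad \ell_2=\log\frac{-u}{s}+i\pi,\qquad
x=e^{-\ep\ell_1},\qquad y=e^{-\ep\ell_2}.
\end{equation}
We expand in $\frac{\alpha_s}{4\pi}[\mu^2/(-s-i0)]^\ep$ with \msbar\ normalization.
The $n$-loop coefficient $M_n$ is understood to act on the spinor structure of the
Born amplitude. The infrared poles exponentiate~\cite{IR}, with the exponent
\begin{equation}
\label{eq:IR}
-\frac2\ep\,\log\frac{t\;p_2\cdot p_t}{u\;p_1\cdot p_t}.
\end{equation}
At threshold this is the pole of $I=2(x-y)/\ep^2$. Hence
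\begin{equation}
F_1=M_1-I,\qquad F_2=M_2-IM_1+\tfrac12I^2
\end{equation}
are finite.

Each gluon is hard ($h$), soft with momentum of order $m_t\delta$ ($s$), or
collinear to $p_1$ or $p_2$ with virtuality $m_t^2\delta$ ($c$, $\bar c$). Regions
with a soft quark on the light line are suppressed by $\delta$. The $W$ pole does
not pinch the integration and gives no further region. Three observations restrict
the dependence on $q$.
\begin{enumerate}
\item A soft gluon that ends on the top-quark factorizes by the eikonal identity
and gives a scaleless integral. Corrections of relative order $\sqrt\delta$ to its
coupling are odd in its transverse momentum and integrate to zero.
\item A soft loop on the $\bar b$ line is scaleless unless it involves both beam
directions. This removes the one-loop soft region and the region $hs$.
\item The region $c\bar c$ is scaleless. A $b$ propagator that carries both
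collinear momenta is hard, so $q$ enters only one of the two loops.
\end{enumerate}
By dimensional analysis and boost invariance, a loop of type $h$, $c$, $\bar c$
or $s$ then contributes a factor $1$, $x$, $y$ or $xy$, respectively. Thus
\begin{equation}
\label{eq:M}
M_1=h+j_1x+j_2y,\qquad M_2=\sum_{i,j=0}^2c_{ij}\,x^iy^j,\qquad c_{11}=0,
\end{equation}
with coefficients that do not depend on $q$. We re-expand in $X=(x-1)/\ep$ and
$Y=(y-1)/\ep$,
\begin{equation}
\label{eq:F2}
F_2=\sum_{i,j=0}^2r_{ij}\,X^iY^j .
\end{equation}
As $\ep\to0$, the monomials $X^iY^j$ tend to the linearly independent functions
$(-\ell_1)^i(-\ell_2)^j$. Since $F_2$ is finite, every $r_{ij}$ is finite.
We need those with $i+j\ge2$.

\subsection{One-loop collinear regions}

For later use we allow the $\bar b$ to be collinear to one beam with finite
energy. Let $z$ be the fraction of the total collinear momentum carried by the $b$
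line, counted as incoming, and let $\bar z=1-z$. The $W$ propagator supplies the
weight
\[
G(z)=\frac{\rho}{\rho-z},\qquad \rho\to\rho+i0 .
\]
We consider a general weight $\varphi(z)$.

For exchange between $u$ and $\bar b$, the Fierz identity reduces the numerator to
$4(p_1-k)\cdot(q-k)$ times the Born structure. This equals $-2t$ plus terms that
cancel a propagator and are scaleless. For exchange between $\bar d$ and $\bar b$,
it gives the usual vector vertex correction, contracted with
$\bar u(p_t)\gamma_\mu P_Lu(p_1)$. Four-dimensional algebra suffices for the
poles, because the double pole comes from the eikonal term alone.

We shift $k=k'+a\,p_i+b\,q$ with Feynman parameters $a,b\ge0$, $a+b\le1$. The
weight is then evaluated at $z'=z+a\bar z-bz$. Terms from its dependence on $k'$
are power suppressed or vanish by $\slashed p_1u(p_1)=0$. Up to finite terms, the
two regions give
\begin{align}
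J_1\varphi&=2x\int da\,db\,(ab)^{-1-\ep}\varphi(z'),\nonumber\\
J_2\varphi&=-2y\int da\,db\,\Big[(1-a)(1-b)(ab)^{-1-\ep}-\frac1\ep\Big]\varphi(z').
\end{align}
We write $J_1=x\,(2/\ep^2+K_1/\ep)$ and $J_2=y\,(-2/\ep^2+K_2/\ep)$. At $\ep=0$,
\begin{align}
K_1\varphi&=-2\int_0^1\frac{da}a\,
\big[\varphi(z+a\bar z)+\varphi(z-az)-2\varphi(z)\big],\nonumber\\
K_2\varphi&=-4\varphi(z)+2\int_0^1da\,\frac{1-a}a\,
\big[\varphi(z+a\bar z)+\varphi(z-az)-2\varphi(z)\big]
+2\int da\,db\,\varphi(z').
\label{eq:K}
\end{align}
Up to a constant, $K_2$ is the familiar twist-two kernel~\cite{BB}. We abbreviate
$\bar\rho=1-\rho$, $\kappa=1-\rho^2$, $\Lambda=w-i\pi$ and
$\lambda(z)=\log(1-z/\rho)$. From
$G(z')-G(z)=G(z)(z'-z)/(\rho-z')$ we obtain
\begin{equation}
\label{eq:KG}
K_1G=-2G\,(\Lambda+2\lambda),\qquad
K_2G=2G\Big[\bar\rho\Lambda+\lambda
+\rho\bar\rho\Big(\frac{\Lambda+\lambda}{\bar z}+\frac\lambda z\Big)\Big].
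\end{equation}
The threshold limit is $z=0$. There $j_1=2/\ep^2+f_1/\ep$ and
$j_2=-2/\ep^2+f_2/\ep$, with
\begin{equation}
f_1=-2\Lambda+\mathcal O(\ep),\qquad
f_2=2\kappa\Lambda-2\bar\rho+\mathcal O(\ep).
\end{equation}
Finiteness of $F_1$ implies $h=-f/\ep+\mathcal O(1)$, where $f=f_1+f_2$.

\subsection{Two-loop regions with soft gluons}

Let $n_i=2p_i/\sqrt s$, $P_1=\slashed n_1\slashed n_2/4$ and $P_2=1-P_1$. When
they act on the spinor $v(q)$ in the Born amplitude, $P_1\to0$ and $P_2\to1$ by the
Fierz identity. We define
$\int_k=e^{\gamma_E\ep}(-s)^\ep\int d^dk/(i\pi^{d/2})$ and $l=q+k$. A soft gluon
from the $u$ or the $\bar d$ inserts
$\mp\slashed l\slashed n_i/(k^2\,l^2\,n_i\cdot k)$ on the $\bar b$ line, with $+i0$
in each denominator.

In the region $ss$, one gluon must come from each beam. If the one next to the $W$
vertex comes from the $u$, its integral is
\begin{equation}
\int_{k'}\frac{(\slashed l+\slashed k')\slashed n_1}{k'^2(l+k')^2\,n_1\cdot k'}
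=\frac{N_0}{\ep^2}\Big(\frac{l^2}s\Big)^{-\ep}
\frac{\slashed l\slashed n_1}{n_1\cdot l-i0},\qquad
N_0=e^{\gamma_E\ep}\frac{\Gamma(1+\ep)\Gamma(1-\ep)\Gamma(2-\ep)}{\Gamma(2-2\ep)}.
\end{equation}
In the outer loop we use
$\slashed l\slashed n_1\slashed l=2(n_1\cdot l)\slashed l-l^2\slashed n_1$. The
first term is scaleless. The second leaves $(N_0/\ep^2)\,\slashed n_1\slashed n_2$
times the integral~(\ref{eq:ss}) below.

In the region $cs$, the collinear loop gives $j_1x$ with $q$ replaced by $l$, and
the soft gluon runs from the $\bar d$ to the outgoing $\bar b$. This is the
integral~(\ref{eq:cs}). All other attachments of the soft gluon, and the off-shell
terms of the collinear vertex, lack either the propagator $1/l^2$ or the direction
$n_2$ and are scaleless.

For both integrals we introduce parameters $b\in(0,1)$ for $-l^2$ and
$\omega_1,\omega_2\in(0,\infty)$ for $2n_1\cdot l$ and $-2n_2\cdot k$. The loop
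integration produces
\[
\big[2\omega_1(1-b)\,n_1\cdot q+2\omega_2\,b\,n_2\cdot q
-4\omega_1\omega_2-i0\big]^{-1-2\ep},
\]
and $l$ in the numerator becomes $(1-b)q+\omega_1n_1-\omega_2n_2$. The three
parameter integrals are Euler beta functions, and we find
\begin{align}
\int_k\frac{(l^2/s)^{-\ep}}{k^2\;n_1\cdot l\;n_2\cdot k}
&=\frac{N_2}{4\ep^2}\,x^2y^2,\label{eq:ss}\\
\int_k\Big(\frac{n_1\cdot l}{n_1\cdot q}\Big)^{-\ep}
\frac{\slashed l\slashed n_2\,v(q)}{k^2\,l^2\,n_2\cdot k}
&=-\frac{xy}{\ep^2}\,S_1\,v(q),\qquad
S_{1,2}=N_1\Big[1+\frac{\ep\,P_{2,1}}{1-3\ep}\Big],\label{eq:cs}
\end{align}
where
\[
N_1=e^{\gamma_E\ep}\frac{\Gamma(1+2\ep)\Gamma(1-2\ep)\Gamma^2(1-\ep)}{\Gamma(1-3\ep)},
\qquad
N_2=e^{\gamma_E\ep}\frac{\Gamma^2(1+2\ep)\Gamma^2(1-2\ep)\Gamma(1-\ep)}
{\Gamma(1+\ep)\Gamma(1-3\ep)}.
\]
Adding the diagrams with the beams interchanged gives
\begin{equation}
c_{22}=\frac{N_0N_2}{\ep^4},\qquad c_{21}=-\frac{j_1S_1}{\ep^2},\qquad
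c_{12}=\frac{j_2S_2}{\ep^2}.
\end{equation}

These are also the coefficients of $x^2y^2$, $x^2y$ and $xy^2$ in $F_2$. Because
$c_{11}=0$, the coefficient of $xy$ in $F_2$ comes from the subtraction terms
alone and equals $4/\ep^4+2(f_1-f_2)/\ep^3$. Comparison with Eq.~(\ref{eq:F2})
yields
\begin{gather}
r_{22}=N_0N_2,\qquad
r_{21}=\frac{2r_{22}-(2+\ep f_1)S_1}\ep,\qquad
r_{12}=\frac{2r_{22}-(2-\ep f_2)S_2}\ep,\nonumber\\
r_{11}=\frac{4(1+r_{22}-S_1-S_2)}{\ep^2}
+\frac{2f_1(1-S_1)-2f_2(1-S_2)}\ep .
\end{gather}
We insert $N_0N_2=1+\ep+(2+3\zeta_2)\ep^2+\dots$ and
$N_1=1+\zeta_2\ep^2/2+\dots$. All poles cancel, as they must, and
\begin{equation}
\label{eq:r}
r_{22}=1,\qquad r_{21}=2\Lambda,\qquad r_{12}=2\kappa\Lambda+2\rho,\qquad
r_{11}=4\Lambda+8\zeta_2-4 .
\end{equation}
The term $\ell_1^2\ell_2^2$ in $F_2$ has a simple origin. Exponentiation of $I$
would require a contribution proportional to $xy$, but the $b$ line cannot be
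collinear to both beams at once.

\subsection{Collinear limits}

The two missing coefficients follow from the limit in which the $\bar b$ becomes
collinear to one beam at fixed $z$, after which we let $z\to0$. Each region in
Eq.~(\ref{eq:M}) is a monomial in $x$ and $y$, so the order of these limits is
irrelevant.

Take $q$ collinear to $p_1$, so that $z=u/m_t^2$ and $\log(z+i0)\to\ell_2$ at
threshold. Only hard and collinear loops occur, and $M_1=H_1(z)+J_1G$.
Equation~(\ref{eq:IR}) becomes $-(2/\ep)[\ell_1-\log(z\bar z)]$, which fixes the
poles of the hard part for every $z$,
\[
H_1=-\frac{2G}{\ep^2}+\frac1\ep\big[2\log(z\bar z)-K_1\big]G+\mathcal O(1).
\]
The term of $M_2$ linear in $x$ is $J_1H_1$. Hard vertices with an additional
collinear gluon do not contribute, since that gluon would close on a single
external leg in a scaleless loop. The coefficient of $x$ in $F_2$ is therefore
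\[
\frac{K_1}\ep\Big(H_1+\frac{2y}{\ep^2}G\Big)
=-\frac{K_1\psi_1}{\ep^2}+\mathcal O(1/\ep).
\]
By Eq.~(\ref{eq:F2}), its leading pole is $-2/\ep^2$ times the coefficient of
$X^2$. The same argument applies to the other beam, so
\begin{equation}
\label{eq:coll}
r_{22}\ell_2^2-r_{21}\ell_2+r_{20}=\tfrac12K_1\psi_1,\qquad
r_{22}\ell_1^2-r_{12}\ell_1+r_{02}=\tfrac12K_2\psi_2,
\end{equation}
where
\[
\psi_{1,2}=\mp2(\log z-\ell_{2,1})\,G+\chi_{1,2},\qquad
\chi_{1,2}=(K_{1,2}\mp2\log\bar z)\,G .
\]

We evaluate Eq.~(\ref{eq:K}) at the small negative $z$ for which
$\log(z+i0)=\ell$. The inversion formula of the dilogarithm gives
\[
K_1(\log z-\ell)=-\ell^2,\qquad K_2(\log z-\ell)=\ell^2+\ell+\tfrac52 .
\]
The remainder of $\psi_i$ is continuous at $z=0$, where it equals $f_i$. On this
remainder the kernels reduce to
\[
K_1\varphi=-2\int_0^1\frac{da}a[\varphi(a)-\varphi(0)],\qquad
K_2\varphi=-3\varphi(0)+2\int_0^1da\,\frac{1-a^2}a[\varphi(a)-\varphi(0)].
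\]
With $D=\Li(1/\rho)$, the non-elementary integrals are
\[
\int_0^1\!da\,\frac{\log a}{\rho-a}=\int_0^1\!da\,\frac{\lambda(a)}a=-D,\qquad
\int_0^1\!da\,\frac{\log(1-a)}{\rho-a}=-D-\frac{\Lambda^2}2 ,
\]
and $\int_0^1da\,\log(1-a)/a=-\zeta_2$. Partial fractioning of Eq.~(\ref{eq:KG})
then gives
\begin{align*}
\int_0^1\frac{da}a\,[\chi_1(a)-f_1]&=\Lambda^2+6D+2\zeta_2,\\
\int_0^1da\,\frac{1-a^2}a\,[\chi_2(a)-f_2]
&=-\kappa\Lambda^2-2(1+2\kappa)D+\bar\rho(3\rho-1)\Lambda-3-\rho-2\zeta_2 .
\end{align*}
Collecting all terms,
\begin{align}
\tfrac12K_1\psi_1&=\ell_2^2-2\Lambda\,\ell_2-\Lambda^2-8D-2\zeta_2,\nonumber\\
\tfrac12K_2\psi_2&=\ell_1^2-2(\kappa\Lambda+\rho)\,\ell_1
-\kappa\Lambda^2-2(1+3\kappa)D-4\bar\rho\Lambda+2-6\rho-2\zeta_2 .
\label{eq:r20}
\end{align}
The terms without $\ell_i$ are $r_{20}$ and $r_{02}$. The other terms reproduce
$r_{22}$, $r_{21}$ and $r_{12}$ of Eq.~(\ref{eq:r}). This is a strong cross-check,
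because no soft integral was used here.

\subsection{Cross section}

Let $-t=s\delta\xi$ and $-u=s\delta(1-\xi)$. The squared Born amplitude is
proportional to $t$, so the angular average is
$\langle\cdots\rangle=\int_0^12\xi\,d\xi\,(\cdots)$. We need
\begin{gather*}
\langle\log\xi\rangle=-\tfrac12,\qquad
\langle\log(1-\xi)\rangle=-\tfrac32,\qquad
\langle\log\xi\,\log(1-\xi)\rangle=2-\zeta_2,\\
\langle\log^2\xi\rangle=\tfrac12,\qquad
\langle\log^2(1-\xi)\rangle=\tfrac72 .
\end{gather*}
With $\hat L=L+i\pi$, Eqs.~(\ref{eq:r}) and~(\ref{eq:r20}) give
$\langle F_2\rangle=\hat L^4-u_3\hat L^3+u_2\hat L^2+\mathcal O(L)$, where
\begin{align}
u_3&=4+r_{21}+r_{12}=4+2\rho+2(2-\rho^2)\Lambda,\nonumber\\
u_2&=12-4\zeta_2+\tfrac52r_{21}+\tfrac72r_{12}+r_{11}+r_{20}+r_{02}\nonumber\\
&=10+\rho+(12+4\rho-7\rho^2)\Lambda-(2-\rho^2)\Lambda^2-(16-6\rho^2)D .
\end{align}
In addition, $F_1=-fL+\mathcal O(1)$ with $f=-2(\rho^2\Lambda+\bar\rho)$.

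The phase of $I$ cancels against that of the expansion parameter. What remains is
$\delta^{-\ep}\iota/\ep$ with $\iota=-2\log[\xi/(1-\xi)]+\mathcal O(\ep)$, so that
$\langle\iota\rangle=-2$ and $\langle\iota^2\rangle=8\zeta_2$. The second-order
term of the abelian cross section, divided by the Born term, is
\begin{equation}
\langle2\,\re F_2+|F_1|^2\rangle+T,\qquad
T=\langle4I\,\re F_1+2I^2\rangle+T_{RV}+T_{RR},
\end{equation}
where $T_{RV}$ and $T_{RR}$ are the real-virtual and double-real contributions.
Since the sum is finite, so is $T$.

Every real parton other than the top-quark is soft. Hence $T_{RR}$ scales as
$\delta^{-4\ep}$, while $T_{RV}$ has terms $\delta^{-2\ep}$, $\delta^{-3\ep}$ and
$\delta^{-4\ep}$ from a hard, a collinear and a soft loop. It follows that
\[
\delta^{4\ep}\,T=\sum_{k=0}^3t_k\,\delta^{k\ep}.
\]
Real emission enters $t_2$ only through the hard loop, as $2\,\re h$ times the
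one-gluon emission cross section. The latter is
$-2\langle\iota\rangle\delta^{-2\ep}/\ep+\mathcal O(1)$, because it must cancel
the pole of $2\langle I\rangle$ at first order. Up to $\mathcal O(1/\ep)$ we
therefore have
\[
t_3=-\frac{4\langle\iota\rangle\,\re f}{\ep^2},\qquad
t_2=\frac{8\langle\iota\rangle\,\re f+2\langle\iota^2\rangle}{\ep^2}.
\]
We re-expand in $(\delta^\ep-1)/\ep\to L$, where all coefficients are again finite.
The cubic one is $\ep^3t_3\to0$ and the quadratic one is $\ep^2(3t_3+t_2)$. Thus
\begin{equation}
T=(16\zeta_2+8\,\re f)\,L^2+\mathcal O(L).
\end{equation}

Restoring the coupling and the color factor, we arrive at
\begin{gather}
R_2^{\rm nf}=\frac{a_s^2}{16}\,\frac{C_F}{2N_c}
\big[2L^4-2\,\re u_3\,L^3+n_2L^2+\mathcal O(L)\big],\nonumber\\
n_2=2\,\re u_2-12\pi^2(3-\rho^2)+|f|^2+16\zeta_2+8\,\re f .
\end{gather}
With $\Lambda=w-i\pi$ and $L=2\log\beta$, these are Eqs.~(\ref{eq:main})
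and~(\ref{eq:n2}).

\section{Conclusions}

We have determined the three highest threshold logarithms of the NNLO cross
section for $s$-channel single-top production in full color. The soft anomalous
dimension matrix allows at most two logarithms from color exchange, but the soft
$\bar b$ quark raises this number to four. The exchange changes the three
factorizable coefficients by $+0.8\%$, $+0.8\%$ and $-3.0\%$. For these terms, the
error of the approximation used in~\cite{LG} is now known and small. Within that
approximation, Eq.~(\ref{eq:E}) resums the threshold logarithms and
Eq.~(\ref{eq:R3f}) gives the limit at N$^3$LO, including the constant.

We have not calculated the single logarithm and the constant of the color exchange
at NNLO, nor the color exchange at N$^3$LO. All results hold for $\beta\to0$.
Hadronic cross sections also receive sizeable contributions from larger $\beta$,
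so a new fit of the top-quark mass would require matching to fixed-order results,
which we have not attempted.

\begin{thebibliography}{99}
\bibitem{SW} M.~C.~Smith and S.~Willenbrock, Phys.\ Rev.\ D54 (1996) 6696
[hep-ph/9604223].
\bibitem{Kid} N.~Kidonakis, Phys.\ Rev.\ D74 (2006) 114012 [hep-ph/0609287];
Phys.\ Rev.\ D81 (2010) 054028 [1001.5034].
\bibitem{Zhu} H.~X.~Zhu, C.~S.~Li, J.~Wang and J.~J.~Zhang, JHEP 02 (2011) 099
[1006.0681].
\bibitem{AMT} S.~Alekhin, S.~Moch and S.~Thier, \emph{Single-top production in the
$s$-channel and the top-quark mass}, 1607.00794; see also Phys.\ Lett.\ B763
(2016) 341 [1608.05212].
\bibitem{CS} K.~G.~Chetyrkin and M.~Steinhauser, Phys.\ Lett.\ B502 (2001) 104
[hep-ph/0012002].
\bibitem{CM} A.~Czarnecki and K.~Melnikov, \emph{Threshold expansion for
heavy-light systems and flavor off-diagonal current-current correlators},
hep-ph/0110028.
\bibitem{LG} Z.~L.~Liu and J.~Gao, Phys.\ Rev.\ D98 (2018) 071501 [1807.03835].
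\bibitem{Kid25} N.~Kidonakis, \emph{Resummation for $s$-channel single-top
production}, 2502.17631.
\bibitem{BH} C.~Br{\o}nnum-Hansen, K.~Melnikov, J.~Quarroz,
C.~Signorile-Signorile and C.-Y.~Wang, JHEP 06 (2022) 061 [2204.05770].
\bibitem{Bdec} M.~Beneke, C.~Bobeth and R.~Szafron, 1708.09152;
C.~Cornella, M.~K\"onig and M.~Neubert, 2212.14430.
\bibitem{softq} T.~Liu and A.~A.~Penin, 1809.04950; I.~Moult, I.~W.~Stewart,
G.~Vita and H.~X.~Zhu, JHEP 05 (2020) 089 [1910.14038].
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl.\ Phys.\ B522 (1998) 321
[hep-ph/9711391].
\bibitem{cons} I.~Moult, L.~Rothen, I.~W.~Stewart, F.~J.~Tackmann and H.~X.~Zhu,
Phys.\ Rev.\ D95 (2017) 074023 [1612.00450]; M.~Beneke, M.~Garny, S.~Jaskiewicz,
R.~Szafron, L.~Vernazza and J.~Wang, JHEP 10 (2020) 196 [2008.04943].
\bibitem{DY} R.~Hamberg, W.~L.~van Neerven and T.~Matsuura, Nucl.\ Phys.\ B359
(1991) 343; S.~Moch and A.~Vogt, Phys.\ Lett.\ B631 (2005) 48 [hep-ph/0508265].
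\bibitem{Ahmed} T.~Ahmed, M.~Mahakhud, N.~Rana and V.~Ravindran,
\emph{Drell--Yan production at threshold to third order in QCD}, 1404.0366.
\bibitem{Bek} S.~Bekavac, A.~G.~Grozin, P.~Marquard, J.~H.~Piclum, D.~Seidel and
M.~Steinhauser, \emph{Matching QCD and HQET heavy-light currents at three loops},
0911.3356.
\bibitem{CG} K.~G.~Chetyrkin and A.~G.~Grozin, Nucl.\ Phys.\ B666 (2003) 289
[hep-ph/0303113].
\bibitem{Grozin} A.~G.~Grozin, \emph{Correlators of heavy-light quark currents in
HQET: Perturbative contribution up to 4 loops and beyond}, 2411.11080.
\bibitem{BN} T.~Becher and M.~Neubert, Phys.\ Rev.\ Lett.\ 97 (2006) 082001
[hep-ph/0605050].
\bibitem{IR} T.~Becher and M.~Neubert, Phys.\ Rev.\ D79 (2009) 125004 [0904.1021].
\bibitem{BB} I.~I.~Balitsky and V.~M.~Braun, Nucl.\ Phys.\ B311 (1989) 541.
\end{thebibliography}

\end{document}
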